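# A short proof of Karzanov's integrality theorem for concave cocirculations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karzanov proved that a concave cocirculation on a convex triangular grid can be made integral without changing its integral boundary edges or its integral triangles. We give a short proof that works directly on the grid and uses no honeycombs. The main observation is that a concave function on the grid stays concave when each vertex is raised slightly, in proportion to the dimension of the face on which it lies. The rest is flow rounding. The proof yields a stronger statement: all integral supergradients can be preserved.

## 1. The theorem and its background

Let $\xi_1,\xi_2,\xi_3$ be unit vectors in the plane with sum zero, and let $\Lambda$ be the lattice they generate. A *convex grid* $G=(V,E)$ is the part of the triangular lattice graph on $\Lambda$ lying in a convex polygon $R$ that is a union of unit ("little") triangles. Edges are directed along the $\xi_i$. We take the origin $0$ to be a corner of $R$.

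We extend every function $f:V\to\mathbb R$ to $R$, affinely on each little triangle, and write $df(uv)=f(v)-f(u)$. We call $f$ a *hive* if its extension is concave. A *concave cocirculation* is a function $dg$ on $E$, where $g$ is a hive.

**Theorem 1 (Karzanov [Ka, Theorem 1.2]).** *For every concave cocirculation $h$ on a convex grid there is an integer concave cocirculation $h'$ such that $h'(e)=h(e)$ whenever*

1. *$e$ is a boundary edge and $h(e)\in\mathbb Z$, or*
2. *$e$ lies in a little triangle on all three of whose edges $h$ is an integer.*

### Previous proofs

Knutson and Tao [KT] proved that a hive with integral boundary values can be replaced by an integer hive with the same boundary values. This settled the saturation conjecture. For triangular $R$, Buch [Bu] streamlined their argument in the language of hives. Recently Moitra, Postnikov and Woodruff [MPW, §4.4] gave a concise proof of the same statement, after converting honeycombs into zero-tension diagrams and then into "frameworks". These results do not prescribe interior triangles.

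The only proof of Theorem 1 that I know is Karzanov's. It passes to the dual honeycomb, constructs a special "legal" path, and deforms the honeycomb along that path using signed weights. It then analyses the possible collisions to show that a three-term potential decreases. Finally, a continuity argument locates the preserved triangles in the grid.

### What is new

Let $L$ be the set of linear functions on the plane that take integer values on $\Lambda$. For $p\in L$ and $f:V\to\mathbb R$, put
$$M_p(f)=\{v\in V:\ v\text{ maximizes } f-p\text{ over }V\}.$$
We prove the following strengthening of Theorem 1.

**Theorem 2.** *For every hive $g$ there is a hive $f:V\to\mathbb Z$ with $M_p(g)\subseteq M_p(f)$ for all $p\in L$.*

We follow the "largest lift" plan of [KT] and [Bu]: perturb the problem, maximize a positive functional, show that tight rhombi do not overlap, and pass to a limit. To my knowledge, two ingredients are new.

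* **An explicit lift (Lemma 3).** The central step in [KT] and [Bu] is to exclude overlapping tight rhombi. Buch does this by listing the five shapes of flat regions and growing a suitable union of them piece by piece. We replace this with a single formula that is valid for every shape.
* **The invariant in Theorem 2.** It expresses both of Karzanov's conditions as one family of linear inequalities, which the lift respects automatically.

The resulting proof needs no change of model, no classification of local shapes, no analysis of collisions and no generic functional. It does not use the Knutson–Tao theorem, which is recovered as a special case. We assume only elementary facts about convex polyhedra and plane graphs.

### Theorem 2 implies Theorem 1

For each side $s$ of $R$, fix $\lambda_s\in L$ that is constant on $s$ and strictly larger on the rest of $R$.

Write $h=dg$, take $f$ from Theorem 2, and put $h'=df$. If both ends of an edge $e$ lie in some $M_p(g)$, then they also lie in $M_p(f)$, so $h(e)=dp(e)=h'(e)$. It remains to find such a $p$.

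In case 2, let $p$ be the linear part of $g$ on the triangle. Then $p\in L$, and the concave function $g-p$ is constant on the triangle, hence maximal there.

In case 1, let $e$ lie on the side $s$, and choose $p_0\in L$ with $dp_0(e)=h(e)$. The concave function $g-p_0$ is constant on $e$, so it attains its maximum over $s$ on $e$. Take $p=p_0+N\lambda_s$ for a large integer $N$. ∎

## 2. Two lemmas

A *rhombus* is the union of two little triangles with a common edge, called its *diagonal*. Two distinct rhombi *overlap* if they share a little triangle. For a rhombus $\rho$ with obtuse vertices $a,c$ and acute vertices $b,d$, put
$$\sigma_\rho(f)=f(a)+f(c)-f(b)-f(d).$$
Concavity can be checked across each interior edge, so $f$ is a hive if and only if $\sigma_\rho(f)\ge0$ for all $\rho$. We call $\rho$ *flat* for $f$ if $\sigma_\rho(f)=0$, that is, if $f$ is affine on $\rho$.

**Lemma 3 (lifting).** *For every hive $F$ there is a function $w:V\to\{0,1,2\}$ such that:*

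* *(a) $\sigma_\rho(w)\ge0$ for every rhombus $\rho$ that is flat for $F$;*
* *(b) $w(v)=0$ if $v$ is the unique maximizer over $V$ of $F$ plus some affine function;*
* *(c) $w$ is not identically zero if two rhombi that are flat for $F$ overlap.*

*Proof.* Let $w(v)$ be the dimension of the smallest face containing $(v,F(v))$ in the convex polyhedron $\{(x,t):x\in R,\ t\le F(x)\}$.

The upper facets of this polyhedron project to the maximal regions on which $F$ is affine. Call these regions *cells*. Each cell $C$ is a convex polygon made of little triangles. On $V\cap C$, the function $w$ equals $0$ at the corners, $1$ elsewhere on the boundary, and $2$ in the interior. In terms of indicator functions,
$$w=2-\sum_{s\text{ a side of }C}\mathbf 1_s\qquad\text{on }V\cap C.$$

(a) A flat rhombus $\rho$ lies in a cell $C$, so it suffices to show that $\sigma_\rho(\mathbf 1_s)\le0$ for each side $s$ of $C$. This is clear if $s$ contains no obtuse vertex of $\rho$. Otherwise $s$ lies on one of the three grid lines through an obtuse vertex. It cannot run along the diagonal, since $\rho\subseteq C$. Hence $s$ meets $\rho$ in a side of $\rho$, which has one obtuse end and one acute end. So $\sigma_\rho(\mathbf 1_s)=0$.

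(b) Take a cell containing $v$. The maximized function is affine on this cell, so it attains its maximum at a corner. By uniqueness, that corner is $v$.

(c) Two overlapping flat rhombi form a trapezoid contained in one cell. The midpoint of its long side belongs to $V$ and is not a corner of that cell. ∎

The second lemma is the cycle argument of [KT] and [Bu], restated as the standard rounding of a network flow.

**Lemma 4 (rounding).** *Let $f:V\to\mathbb R$, and let $\mathcal F$ be a set of pairwise non-overlapping rhombi that are flat for $f$. Let $G'$ be $G$ with the diagonals of these rhombi deleted. Then there is $z:V\to\mathbb Z$ with $z(0)=0$ such that every rhombus in $\mathcal F$ is flat for $z$, and $dz(e)=df(e)$ for every edge $e$ of $G'$ with $df(e)\in\mathbb Z$.*

*Proof.* The bounded faces of the connected plane graph $G'$ are the rhombi of $\mathcal F$ and the remaining little triangles. Take one unknown for each edge of $G'$, with the convention $y(uv)=-y(vu)$. List the vertices of each bounded face counterclockwise and impose
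$$
\begin{aligned}
&y(ab)+y(bc)+y(ca)=0 &&\text{for a triangle }abc,\\
&y(ab)+y(cd)=0,\quad y(bc)+y(da)=0 &&\text{for a rhombus }abcd.
\end{aligned}
$$
Then $y=df$ is a solution.

Each interior edge occurs in exactly two equations, with opposite signs, and each boundary edge occurs in exactly one. Add one more equation, equal to minus the sum of all the others. The system now expresses conservation of flow in a digraph whose nodes are the equations and whose arcs are the unknowns.

No node meets exactly one arc with non-integral flow. So the non-integral arcs, if there are any, contain an undirected cycle. Push flow around this cycle until one of its arcs becomes integral, and repeat. We obtain an integer solution $y$ that agrees with $df$ wherever $df$ is an integer.

The sum of $y$ around every bounded face is zero, so $y=dz$ on $G'$ for some $z:V\to\mathbb Z$ with $z(0)=0$. The rhombus equations say that $\sigma_\rho(z)=0$ for all $\rho\in\mathcal F$. ∎

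## 3. Proof of Theorem 2

For $0\le\varepsilon\le1$, let $P_\varepsilon$ be the set of functions $f:V\to\mathbb R$ satisfying $f(0)=0$ and
$$\sigma_\rho(f)\ge-\varepsilon\qquad\text{for every rhombus }\rho,\tag{1}$$
$$f(x)-f(v)\le p(x)-p(v)\qquad\text{for all }p\in L,\ v\in M_p(g),\ x\in V.\tag{2}$$
Condition (2) says exactly that $M_p(g)\subseteq M_p(f)$ for all $p\in L$. So we must find an integer point of $P_0$. Note that if an inequality (2) is tight at some $f\in P_\varepsilon$, then both $v$ and $x$ lie in $M_p(f)$.

The function $q(x)=|x|^2$ on $V$ has $\sigma_\rho(q)=-1$ for every $\rho$. So (1) says that $f-\varepsilon q$ is a hive, and the rhombi tight in (1) are the flat rhombi of this hive.

**Step 0: $P_\varepsilon$ is a nonempty polytope.** It contains $g-g(0)$. For a fixed pair $(v,x)$, the right sides in (2) are integers bounded below by $g(x)-g(v)$. Keeping only the smallest one for each pair makes the system finite.

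A corner of $R$ where sides $s,s'$ meet lies in $M_p(g)$ for $p=N(\lambda_s+\lambda_{s'})$ and large $N$. Hence (2) with $v=0$ bounds $f$ from above, and (2) with $x=0$ bounds $f$ from below at the corners of $R$. The hive $f-\varepsilon q$ attains its minimum at a corner of $R$, so $f$ is bounded from below everywhere.

For $\varepsilon>0$, let $f_\varepsilon$ be an extreme point of $P_\varepsilon$ that maximizes $\sum_{v\in V}f(v)$ over $P_\varepsilon$.

**Step 1: the rhombi tight at $f_\varepsilon$ do not overlap.** Apply Lemma 3 to $F=f_\varepsilon-\varepsilon q$ to obtain $w$. Any $v\in M_p(f_\varepsilon)$ is the unique maximizer over $V$ of
$$x\longmapsto f_\varepsilon(x)-p(x)-\varepsilon|x-v|^2,$$
which is $F$ plus an affine function. By (b), $w$ vanishes on every set $M_p(f_\varepsilon)$. In particular, it vanishes at $0$ and at both vertices of each tight inequality (2). By (a), $\sigma_\rho(w)\ge0$ for each tight inequality (1).

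Therefore $f_\varepsilon+tw\in P_\varepsilon$ for small $t>0$. Since $w\ge0$, maximality forces $w=0$. By (c), no two tight rhombi overlap.

**Step 2: the limit is integral.** All the $f_\varepsilon$ lie in the compact set $P_1$. Choose a sequence $\varepsilon\to0$ along which $f_\varepsilon$ converges and the set $T$ of inequalities tight at $f_\varepsilon$ stays the same. The limit $f$ lies in $P_0$, and the inequalities in $T$, taken with $\varepsilon=0$, are tight at $f$.

Let $\mathcal F$ be the set of rhombi whose inequalities belong to $T$. These rhombi are flat for $f$, and by Step 1 they do not overlap. Take $G'$ and $z$ from Lemma 4, and put $u=z-f$.

We claim that $u$ is constant on each set $M_p(f)$. The set where $f-p$ attains its maximum over $R$ is convex, and it is a union of vertices, edges and little triangles. So $M_p(f)$ induces a connected subgraph of $G$.

It also induces a connected subgraph of $G'$. Indeed, suppose it contains both ends of the diagonal of some $\rho\in\mathcal F$. Since $\sigma_\rho(f-p)=0$, it contains all four vertices of $\rho$, and the diagonal can be bypassed along two sides of $\rho$.

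On each edge $e$ of this subgraph of $G'$ we have $df(e)=dp(e)\in\mathbb Z$, so $du(e)=0$ by Lemma 4. This proves the claim.

Thus $u(0)=0$, $\sigma_\rho(u)=0$ for each inequality (1) in $T$, and $u(x)=u(v)$ for each inequality (2) in $T$. Fix any $\varepsilon$ in our sequence. Then $f_\varepsilon\pm tu\in P_\varepsilon$ for small $t>0$. Since $f_\varepsilon$ is an extreme point, $u=0$. Hence $f=z$ is an integer point of $P_0$. ∎
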